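\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\re}{Re}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\E{\mathbb{E}}
\newcommand\cD{\mathcal{D}}
\newcommand\cK{\mathcal{K}}
\newcommand\gH{\mathfrak{H}}
\newcommand\eps{\varepsilon}

\title{Continuity of the integrated density of states\\ for point interactions in dimensions two and three}
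\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Schr\"odinger operators in $\R^d$, $d=2,3$, with a bounded potential and with point interactions on a locally finite set. We prove that the integrated density of states is continuous for every stationary configuration of finite intensity. The centres may come arbitrarily close to each other, the strengths are arbitrary, and no independence is assumed. In this generality there is no universal modulus of continuity.

For uniformly discrete and for Poisson configurations we obtain log-H\"older continuity with any exponent less than $1/(d+1)$, uniformly in the strengths. We also show that every periodic operator of this class has purely absolutely continuous spectrum.
\end{abstract}

\noindent{\bf Keywords:} Schr\"odinger operator, point interaction, integrated density of states, log-H\"older continuity, absolute continuity

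\smallskip
\noindent{\bf AMS Subject classification:} 35J10, 35P05, 47B80, 81Q10, 82B44

\tableofcontents

\section{Introduction}

Zero-range potentials are a standard model for a quantum particle moving among scatterers much smaller than its wavelength (see \cite{AGHH}). The Hamiltonian corresponds to the formal expression
\begin{equation}\label{formal}
-\Delta+V(x)+\sum_{y\in Y}\beta_y\,\delta(x-y),\qquad x\in\R^d .
\end{equation}
Throughout the paper $d\in\{2,3\}$, the set $Y\subset\R^d$ is locally finite, and $V$ is real and bounded. Periodic sets $Y$ describe crystals, and random ones describe alloys and amorphous media. In these dimensions the couplings $\beta_y$ have to be renormalized. The operator acts as $-\Delta+V$ outside $Y$, on functions satisfying
\begin{equation}\label{bc}
u(x)=q_y\bigl(G(x-y)+\alpha_y\bigr)+o(1),\qquad x\to y\in Y .
\end{equation}
Here $G(x)=-\frac1{2\pi}\log|x|$ if $d=2$ and $G(x)=\frac1{4\pi|x|}$ if $d=3$. The numbers $\alpha_y\in\R$ are the \emph{strengths}, and the \emph{charges} $q_y\in\C$ depend on $u$.

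We consider the following problems.
\begin{description}
\item $(a)$ Is the integrated density of states (IDS) of a stationary family of such operators continuous?
\item $(b)$ Does it have a modulus of continuity independent of the strengths?
\item $(c)$ Is the spectrum purely absolutely continuous in the periodic case?
\end{description}

We first recall what is known for ordinary potentials. Problem $(c)$ was solved by Thomas \cite{Th}. Craig and Simon \cite{CS1,CS2} proved log-H\"older continuity of the IDS in dimension one and on the lattice. Continuity of the IDS in the multidimensional continuum is Problem 14 in Simon's list \cite{Si}. Bourgain and Klein \cite{BK} solved it for bounded potentials and $d\le3$. They showed that an interval of length $\eps$ carries at most $C(\log\frac1\eps)^{-\kappa_d}$ states per unit volume, where $\kappa_2=1/4$ and $\kappa_3=1/8$. Klein and Tsang \cite{KT} extended this, with smaller exponents, to $V\in L^\infty+L^p$, where $p>2$ if $d=2$ and $p>6$ if $d=3$. Both papers use quantitative unique continuation, in a form that does not cover conditions \eqref{bc}. Indeed, a function with a nonzero charge is unbounded and is not in $H^1_{\rm loc}$.

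For point interactions, Wegner estimates are available when $Y$ is a lattice and the strengths are independent with a bounded density; see Hislop, Kirsch and Krishna \cite{HKK1,HKK2}. These assumptions exclude Bernoulli, quasi-periodic and constant strengths. Kaminaga, Mine and Nakano treated Poisson configurations, for which
\[
d_*:=\inf\{|y-y'|:\ y,y'\in Y,\ y\ne y'\}
\]
vanishes almost surely. They proved self-adjointness \cite{KMN1}, constructed the IDS, and found its asymptotics at $-\infty$ for $d=3$ \cite{KMN2}. Their construction leaves open a countable set of jumps. Periodic point interactions with $V=0$ were analysed by Grossmann, H{\o}egh-Krohn and Mebkhout \cite{GHM} and by Karpeshina \cite{Ka}, and for one centre per cell $(c)$ follows from the explicit solution (see \cite[Part III]{AGHH}). We know of no general result on $(a)$, $(b)$ or $(c)$.

Here we answer all three questions. Our main result is Theorem \ref{th_ids}$(i)$:

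\smallskip
\emph{if $(Y,\alpha,V)$ is stationary, $Y$ has finite intensity and $V$ is uniformly bounded, then the IDS is continuous on $\R$.}
\smallskip

No modulus of continuity holds under these assumptions alone (Example \ref{ex_pairs}). The obstruction comes from close pairs of centres, as Corollary \ref{cor_sep} and Theorem \ref{th_ids}$(ii)$ show:

\smallskip
\emph{if $Y$ is uniformly discrete or Poisson, then for every $\kappa<1/(d+1)$ an interval of length $\eps$ in a fixed bounded set carries at most $C(\log\frac1\eps)^{-\kappa}$ states per unit volume, with $C$ independent of the strengths.}
\smallskip

These exponents exceed those of \cite{BK} already for $Y=\emptyset$. The logarithm cannot be replaced by a power (Example \ref{ex_dilute}). Finally, we obtain the zero-range version of Thomas' theorem (Theorem \ref{th_per}):

\smallskip
\emph{if $(Y,\alpha,V)$ is periodic, with any number of centres per cell, then the spectrum is purely absolutely continuous.}
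\smallskip

As in \cite{BK}, we count approximate eigenfunctions in a large ball after imposing $O(N^{d-1})$ conditions that remove the harmonic polynomials of degree less than $N$. We then replace the unique continuation step by a linear system for the function and its charges. Its kernel is $G(x-y)$ minus a Taylor polynomial, a device used by Sawyer \cite{Sa}. The subtraction shifts each strength by an amount that grows with $N$. A similar shift occurs in the formulas of Grinevich and Novikov \cite{GN} for Faddeev eigenfunctions. After a diagonal normalization the system becomes $I+T$, and the squared Hilbert--Schmidt norm of $T$ is small compared with the volume of the ball. We never invert $I+T$: large singular values of $T$, crowded centres and resonant strengths each cost one linear condition. Their number is controlled by averaging over $N$ and over the position of the ball, in the spirit of the averaged estimates of Haberman and Tataru \cite{HT}.

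The paper is organized as follows. Section \ref{s2} defines the operators and estimates the kernel. Section \ref{s3} proves the deterministic local bound. Section \ref{s4} applies it to the density of states and gives the examples. Section \ref{s5} treats periodic operators.

\textbf{Notation.} $B(z,r)$ is an open ball, $\chi_S$ is the indicator of a set $S$, and $S_r:=\{x:\dist(x,S)<r\}$. We write $|S|$ for Lebesgue measure, $\#S$ for cardinality, and $\|\cdot\|_2$ for the Hilbert--Schmidt norm. Hilbert spaces are separable. The letters $c$ and $C$ denote positive constants that may change from line to line; $c$ is always absolute.

\section{Preliminaries}\label{s2}

\subsection{Hamiltonians with point interactions}

\begin{definition}
Let $\Omega\subset\R^d$ be open. The space $\cD(\Omega)$ consists of all $u\in L^2(\Omega)$ such that
\begin{equation}\label{distr}
-\Delta u=g+\sum_{y\in Y\cap\Omega}q_y\delta_y
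\end{equation}
as distributions in $\Omega$, for some $g\in L^2(\Omega)$ and $q_y\in\C$, and such that \eqref{bc} holds at each $y\in Y\cap\Omega$. We put $\ell u:=g+Vu$. A \emph{realization} in $\Omega$ is a self-adjoint operator in $L^2(\Omega)$ that is a restriction of $\ell$.
\end{definition}

By \eqref{distr}, the function $u-q_yG(\cdot-y)$ belongs to $H^2$ near $y$ and is therefore continuous there. Condition \eqref{bc} says that its value at $y$ is $\alpha_yq_y$. The operator $\ell$ on $\cD(\R^d)$ is self-adjoint if $d_*>0$, and almost surely for Poisson configurations with independent identically distributed strengths \cite{AGHH,KMN1}.

Let $Q$ be an open cube. Choose functions $\psi_y\in C_0^\infty(Q)$, $y\in Y\cap Q$, with disjoint supports and with $\psi_y=1$ near $y$. The Dirichlet (Neumann) realization $H_Q$ is defined on those $u\in\cD(Q)$ for which $u-\sum_yq_y\psi_yG(\cdot-y)$ lies in the domain of the Dirichlet (Neumann) Laplacian. Everything below holds for both choices. The resolvent of $H_Q$ differs from the one without point interactions by an operator of rank at most $\#(Y\cap Q)$. In particular, $H_Q$ has discrete spectrum.

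\subsection{The Taylor remainder of the fundamental solution}

For $y\ne0$ let $\Pi_N(\cdot,y)$ be the Taylor polynomial of degree $N-1$ of $G(\cdot-y)$ at the origin. It is harmonic. Let $\theta\in[0,\pi]$ be the angle between $x$ and $y$, and let $P_j$ be the Legendre polynomials. Identifying $\R^2$ with $\C$, we have
\[
\Pi_N(x,y)=\begin{cases}
\displaystyle-\frac{\log|y|}{2\pi}+\frac1{2\pi}\re\sum_{j=1}^{N-1}\frac{(x/y)^j}{j},& d=2,\\[4mm]
\displaystyle\frac1{4\pi|y|}\sum_{j=0}^{N-1}\frac{|x|^j}{|y|^j}P_j(\cos\theta),& d=3.
\end{cases}
\]
On the diagonal this gives
\begin{equation}\label{incr}
\Pi_{N+1}(y,y)-\Pi_N(y,y)=\begin{cases}(2\pi N)^{-1},&d=2,\\ (4\pi|y|)^{-1},&d=3.\end{cases}
\end{equation}
For $d=3$ and without the angular factor, the next estimate is Sawyer's inequality \cite{Sa}. The additional decay is essential for us.

\begin{lemma}\label{lem_kernel}
For $N\ge3$ and distinct nonzero $x,y$,
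\[
\frac{|y|^N}{|x|^N}\,\bigl|G(x-y)-\Pi_N(x,y)\bigr|\le c\begin{cases}
\log\Bigl(1+\dfrac{|y|}{N|x-y|}\Bigr),& d=2,\\[3mm]
|x-y|^{-1}(1+N\sin\theta)^{-1/2},& d=3.\end{cases}
\]
\end{lemma}

\begin{proof}
Let $d=2$ and $\zeta=x/y$. By symmetry we may assume that $\arg\zeta=\theta$. For any path avoiding the point $1$,
\[
G(x-y)-\Pi_N(x,y)=\frac1{2\pi}\re\int_0^\zeta\frac{s^{N-1}}{1-s}\,ds .
\]
We use the path $s(\sigma)=|\zeta|e^{-\sigma+i\theta(\sigma)}$, $0\le\sigma<\infty$, with
\[
\theta(\sigma)=\max\{\theta,\min\{\theta+\sigma,\pi/2\}\}.
\]
Along it $|s'|\le\sqrt2\,|s|$, and
\[
|1-s|\ge\tfrac12\max\{1,|s|\}\min\{\sigma,1\},\qquad |\zeta-s|\le2e^\sigma|s|\min\{\sigma,1\}.
\]
Hence $|1-\zeta|+\sigma\le7e^\sigma|1-s|$. The modulus of the integral is therefore at most
\[
c|\zeta|^N\int_0^\infty\frac{e^{-(N-1)\sigma}}{|1-\zeta|+\sigma}\,d\sigma\le c|\zeta|^N\log\Bigl(1+\frac1{N|1-\zeta|}\Bigr).
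\]

Let $d=3$. By continuity we may assume that $0<\theta<\pi$. Write $P_j=P_j(\cos\theta)$ and put
\[
D(t)=\bigl((t-\cos\theta)^2+\sin^2\theta\bigr)^{1/2},\qquad r_N(t)=\frac1{D(t)}-\sum_{j<N}t^jP_j .
\]
The recurrence $(j+1)P_{j+1}-(2j+1)\cos\theta\,P_j+jP_{j-1}=0$ gives
\begin{equation}\label{ode}
(Dr_N)'(t)=Nt^{N-1}\,\frac{P_N-tP_{N-1}}{D(t)} .
\end{equation}
In terms of Jacobi polynomials, $P_N-\cos\theta\,P_{N-1}=-\frac12\sin^2\theta\,P^{(1,1)}_{N-2}(\cos\theta)$. We use the classical bound \cite[Theorem 7.32.2]{Sz}
\[
|P_j^{(a,a)}(\cos\theta)|\le c\,j^a(1+j\sin\theta)^{-a-1/2},\qquad a\in\{0,1\},\quad j\ge1 .
\]
It shows that for all real $t$
\[
\frac{|P_N-tP_{N-1}|}{D(t)}\le|P_{N-1}|+\frac{\sin\theta}2\,|P^{(1,1)}_{N-2}(\cos\theta)|\le c(1+N\sin\theta)^{-1/2}.
\]
Now integrate \eqref{ode} from $0$ to $t=|x|/|y|$. At this point $D(t)=|x-y|/|y|$ and $r_N(t)=4\pi|y|\bigl(G(x-y)-\Pi_N(x,y)\bigr)$, which proves the claim.
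\end{proof}

\section{A local bound for approximate eigenfunctions}\label{s3}

In this section $E\in\R$ and $\|V-E\|_\infty\le M$. The constants $C$ depend only on $M$. All scales are expressed through one integer $\tau\ge2$:
\begin{equation}\label{scales}
R=\tau^d,\qquad n=\tau R,\qquad J=\tau^{d-4}\log n,\qquad \eps_\tau=n^{-2n}.
\end{equation}

\begin{definition}
Let $\gH$ be a Hilbert space. A linear contraction $U:\gH\to L^2(\Omega)$ is \emph{admissible} if $\ran U\subset\cD(\Omega)$ and $\|(\ell-E)U\varphi\|\le\eps_\tau\|\varphi\|$ for all $\varphi\in\gH$.
\end{definition}

For example, if $H$ is a realization and $I\subset[E-\eps_\tau,E+\eps_\tau]$ is a Borel set, then $\chi_I(H)$ is admissible. Admissibility is preserved under restriction to open subsets of $\Omega$.

\subsection{The estimate in one ball}

Fix $z\in\R^d$ and an integer $N\in[n,2n)$, and let $B=B(z,2R)$. For $x,y\in B$ put
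\[
\Phi_z(x,y)=\begin{cases}\log\bigl(1+(\tau|x-y|)^{-1}\bigr),&d=2,\\ |x-y|^{-1}(1+n\sin\theta)^{-1/2},&d=3,\end{cases}
\]
where $\theta$ is the angle between $x-z$ and $y-z$. We set $\theta=0$ if one of these vectors vanishes. The function $\Phi_z$ is symmetric.

\begin{lemma}\label{lem_int}
For $y\in B\setminus\{z\}$ we have $\int_B\Phi_z(x,y)^2dx\le cJ$.
\end{lemma}

\begin{proof}
Take $z=0$. For $d=2$ the integral is at most
\[
\tau^{-2}\int_{|x|<4n}\log^2(1+|x|^{-1})\,dx\le cJ .
\]
For $d=3$ use spherical coordinates with axis through $y$. Since $r^2\le2(r-|y|\cos\theta)^2+2|y|^2$,
\[
\int_0^{2R}\frac{r^2\,dr}{(r-|y|\cos\theta)^2+|y|^2\sin^2\theta}\le4R+\frac{2\pi|y|}{\sin\theta}\le\frac{cR}{\sin\theta}.
\]
Thus the integral is at most $cR\int_0^\pi(1+n\sin\theta)^{-1}d\theta\le cRn^{-1}\log n=cJ$.
\end{proof}

For $y\in Y\cap B$, $y\ne z$, define the shifted strength $a_y$ and a number $s_y>0$ by
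\begin{equation}\label{as}
a_y=\alpha_y+\Pi_N(y-z,y-z),\qquad s_y^2=J+\sum_{y'\in Y\cap B,\ y'\ne y}\Phi_z(y,y')^2 .
\end{equation}
We call a centre $y\in Y\cap B$ \emph{regular} if
\begin{equation}\label{regular}
2\le|y-z|\le2R-1,\qquad \dist(y,Y\setminus\{y\})\ge1/\tau,\qquad |a_y|>s_y .
\end{equation}
Put $\nu_y(z,N)=s_y^2/a_y^2$ for regular centres and $\nu_y(z,N)=1$ for the other centres in $B$. In both cases $\nu_y\le1$.

\begin{proposition}\label{prop_ball}
Every admissible $U:\gH\to L^2(B)$ satisfies
\begin{equation}\label{ball}
\|\chi_{B(z,R)}U\|_2^2\le C\Bigl(n^{d-1}+R^dJ+\sum_{y\in Y\cap B}\bigl(J+\nu_y(z,N)\bigr)\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Take $z=0$. Let $Y_0$ be the set of regular centres and $W=V-E$. For $\varphi\in\gH$ write $u=U\varphi$ and $f=(\ell-E)u$. Then $g=f-Wu$ in \eqref{distr}, so $\|g\|\le C\|\varphi\|$. Since $2R\le n$ and $N<2n$, we also have
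\begin{equation}\label{f}
\|f\|\le(2R)^{-N}\|\varphi\| .
\end{equation}

\textbf{1. Linear conditions.} Let $\psi\in C_0^\infty(B)$ equal $1$ at a centre $y$ and vanish at all other centres. Then $q_y=-\int(u\Delta\psi+g\psi)\,dx$. Hence each charge is a bounded linear functional of $\varphi$. We impose the conditions
\begin{equation}\label{cond1}
q_y=0,\qquad y\in(Y\cap B)\setminus Y_0 .
\end{equation}
The balls $B(y,1/(2n))$, $y\in Y_0$, are disjoint, lie in $B$, and contain no other centres. Taking $\psi$ supported in these balls gives $|q_y|\le Cn^c\|\varphi\|$ for $y\in Y_0$. Also $\#Y_0\le cn^d$ by \eqref{regular}. Therefore the function
\[
h=u-\int_BG(\cdot-\xi)g(\xi)\,d\xi-\sum_{y\in Y_0}q_yG(\cdot-y)
\]
is harmonic in $B$ and satisfies $\|h\|\le Cn^c\|\varphi\|$. Expand $h=\sum_{j\ge0}h_j$ in homogeneous harmonic polynomials, and set
\[
h_*=\sum_{j\ge N}h_j,\qquad K(x,\xi)=\begin{cases}G(x-\xi)-\Pi_N(x,\xi),&|\xi|\ge1,\\ G(x-\xi),&|\xi|<1.\end{cases}
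\]
The two sides of the equation
\begin{equation}\label{repr}
u(x)=\int_BK(x,\xi)g(\xi)\,d\xi+\sum_{y\in Y_0}K(x,y)q_y+h_*(x)
\end{equation}
differ by a harmonic polynomial of degree less than $N$, which depends linearly and continuously on $\varphi$. Thus \eqref{cond1} and \eqref{repr} hold on a closed subspace $\gH_1\subset\gH$ with
\begin{equation}\label{codim1}
\codim\gH_1\le\#\bigl((Y\cap B)\setminus Y_0\bigr)+cn^{d-1}.
\end{equation}
From now on $\varphi\in\gH_1$.

\textbf{2. The normalized system.} Put
\[
w(x)=\max\{1,|x|\}^{-N},\qquad k(x,\xi)=\frac{w(x)}{w(\xi)}K(x,\xi),
\]
and let $v=wu$ and $p=(w(y)q_y)_{y\in Y_0}$. Let $\cK:L^2(B)\to L^2(B)$ and $\cK_0:l_2(Y_0)\to L^2(B)$ be the operators with kernel $k$. Multiplying \eqref{repr} by $w$, we get
\begin{equation}\label{sys1}
v+\cK Wv-\cK_0p=\cK wf+wh_* .
\end{equation}
Next subtract $q_yG(x-y)$ from both sides of \eqref{repr} and let $x\to y\in Y_0$. The integral term is continuous, because $G\in L^2_{\rm loc}$, and $K(x,y)-G(x-y)\to-\Pi_N(y,y)$. Hence \eqref{bc} and \eqref{as} give
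\begin{equation}\label{sys2}
p_y+\frac1{a_y}\Bigl((\cK Wv)(y)-\sum_{y'\in Y_0\setminus\{y\}}k(y,y')p_{y'}\Bigr)=\frac{(\cK wf+wh_*)(y)}{a_y}.
\end{equation}
We write \eqref{sys1}--\eqref{sys2} as $(I+T)(v,p)=F$ in the space $L^2(B)\oplus l_2(Y_0)$.

If $|\xi|\ge1$, then $w(x)/w(\xi)\le|\xi|^N/|x|^N$, and Lemma \ref{lem_kernel} yields $|k(x,\xi)|\le c\,\Phi_0(x,\xi)$. If $|\xi|<1$, then $k(x,\xi)=w(x)G(x-\xi)$. This part of the kernel has Hilbert--Schmidt norm at most $c$. For $|x|\ge2$ it is bounded by $c|x|^{1-N}\le c2^{-n}\le c\sqrt J$. Lemma \ref{lem_int} now gives
\begin{equation}\label{hs}
\begin{gathered}
\|\cK\|_2^2\le c(1+R^dJ),\qquad\|\cK_0\|_2^2\le cJ\,\#Y_0,\\
\int_B|k(y,\xi)|^2d\xi+\sum_{y'\in Y_0\setminus\{y\}}|k(y,y')|^2\le cs_y^2,\qquad y\in Y_0 .
\end{gathered}
\end{equation}
Consequently,
\begin{equation}\label{T}
\|T\|_2^2\le C\Bigl(1+R^dJ+\sum_{y\in Y_0}\bigl(J+s_y^2/a_y^2\bigr)\Bigr).
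\end{equation}

\textbf{3. The right-hand side.} The $h_j$ are orthogonal on every sphere centred at $0$, and for $j\ge N$
\[
\bigl\||x|^{-N}h_j\bigr\|^2=(2R)^{-2N}\frac{2j+d}{2j-2N+d}\,\|h_j\|^2 .
\]
Hence $\|wh_*\|\le Cn^c(2R)^{-N}\|\varphi\|$. For $y\in Y_0$ and $x\in B(y,1/(2n))$ we have $w(y)\le cw(x)$. The mean value property thus gives
\[
\sum_{y\in Y_0}|(wh_*)(y)|^2\le cn^d\|wh_*\|^2 .
\]
Moreover, $|a_y|>s_y\ge\sqrt J\ge1/n$ on $Y_0$. Combining these bounds with \eqref{f} and \eqref{hs}, we obtain
\begin{equation}\label{F}
\|F\|\le Cn^c(2R)^{-N}\|\varphi\| .
\end{equation}

\textbf{4. Counting.} The operator $T$ has at most $4\|T\|_2^2$ singular values greater than $1/2$. Let $\gH_2$ consist of those $\varphi\in\gH_1$ for which $(v,p)$ is orthogonal to the corresponding eigenvectors of $T^*T$. By \eqref{codim1} and \eqref{T}, the codimension of $\gH_2$ in $\gH$ is bounded by the right-hand side of \eqref{ball}. For $\varphi\in\gH_2$ we have $\|T(v,p)\|\le\frac12\|(v,p)\|$, so by \eqref{F}
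\begin{equation}\label{vp}
\|(v,p)\|\le2\|F\|\le Cn^c(2R)^{-N}\|\varphi\| .
\end{equation}
Equation \eqref{sys1} can be written as
\[
u=w^{-1}\bigl(\cK(wf-Wv)+\cK_0p\bigr)+h_* .
\]
Regard the two terms on the right as operators from $\gH_2$ to $L^2(B(0,R))$. On this ball $w^{-1}\le R^N$. By \eqref{f}, \eqref{hs} and \eqref{vp}, the first term has Hilbert--Schmidt norm at most $Cn^c2^{-N}$. The same bound holds for the second. Indeed, on harmonic functions in $L^2(B)$ the map $h\mapsto\chi_{B(0,R)}h_*$ has nonzero singular values $2^{-j-d/2}$, $j\ge N$, with multiplicities at most $2j+1$.

Since $N\ge n$, the restriction of $\chi_{B(0,R)}U$ to $\gH_2$ has Hilbert--Schmidt norm at most $C$. As $U$ is a contraction, $\|\chi_{B(0,R)}U\|_2^2\le\codim\gH_2+C$. This proves \eqref{ball}.
\end{proof}

\subsection{Elimination of the strengths}

We measure the crowding of $Y$ near a centre $y$ by
\begin{equation}\label{crowd}
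m_\tau(y)=\min\Bigl\{1,\ \Bigl(\sum_{y'\in Y,\ 0<|y-y'|\le4R}(\tau|y-y'|)^{-d}\Bigr)^{1/2}\Bigr\}.
\end{equation}

\begin{lemma}\label{lem_av}
For every $y\in Y$ and every value of $\alpha_y$,
\[
\frac1{|B(y,2R)|}\int_{B(y,2R)}\frac1n\sum_{N=n}^{2n-1}\nu_y(z,N)\,dz\le c\Bigl(\frac{\log\tau}\tau+m_\tau(y)\Bigr).
\]
\end{lemma}

\begin{proof}
Since $\nu_y\le1$, we may assume that $m_\tau(y)<1$. Then the second condition in \eqref{regular} holds. The first one fails only on a fraction at most $c/R$ of the ball $B(y,2R)$. For the remaining $z$ we have $\nu_y=\min\{1,s_y^2/a_y^2\}$.

Fix such a $z$. The number $s_y$ does not depend on $N$. By \eqref{incr}, $a_y$ increases with $N\in[n,2n)$ in steps of at least $\gamma=\tau^{d-2}/(8\pi n)$. Therefore
\begin{equation}\label{avN}
\frac1n\sum_{N=n}^{2n-1}\nu_y(z,N)\le\frac2n+\frac2n\int_0^\infty\min\Bigl\{1,\frac{s_y^2}{\gamma^2t^2}\Bigr\}dt\le\frac2n+c\,\tau^{2-d}s_y .
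\end{equation}

It remains to average $\tau^{4-2d}s_y^2$ over $z$. The term $J$ in \eqref{as} contributes $\tau^{-d}\log n$. A centre $y'$ contributes only if $|y-y'|\le4R$, and we claim that it contributes at most $c(\tau|y-y'|)^{-d}$. For $d=2$ this follows from $\log(1+t)\le t$. For $d=3$ let $\mathcal L$ be the line through $y$ and $y'$. If both points lie in $B(z,2R)$, then
\[
\sin\theta=\frac{|y-y'|\dist(z,\mathcal L)}{|y-z|\,|y'-z|}\ge\frac{|y-y'|\dist(z,\mathcal L)}{4R^2}.
\]
Using $n=\tau R$, we get
\[
\tau^{-2}\Phi_z(y,y')^2\le\frac{4R}{\dist(z,\mathcal L)}\,(\tau|y-y'|)^{-3}.
\]
The mean of $R/\dist(z,\mathcal L)$ over $B(y,2R)$ is a finite absolute constant, which proves the claim.

By the Cauchy--Schwarz inequality, the mean of $\tau^{2-d}s_y$ is at most $c(\tau^{-d/2}\sqrt{\log n}+m_\tau(y))$. Together with \eqref{avN} this proves the lemma.
\end{proof}

The following theorem contains no reference to the strengths or to boundary conditions.

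\begin{theorem}\label{th_local}
Let $U:\gH\to L^2(\Omega)$ be admissible, and let $S$ be a bounded measurable set with $S_{3R}\subset\Omega$. Then
\begin{equation}\label{local}
\|\chi_SU\|_2^2\le C\,\frac{\log\tau}{\tau}\bigl(|S_{3R}|+\#(Y\cap S_{3R})\bigr)+C\sum_{y\in Y\cap S_{3R}}m_\tau(y),
\end{equation}
where $C$ depends only on $M$.
\end{theorem}

\begin{proof}
We have $\chi_S\le|B(0,R)|^{-1}\int_{S_R}\chi_{B(z,R)}\,dz$, and hence
\[
\|\chi_SU\|_2^2\le\frac1{|B(0,R)|}\int_{S_R}\|\chi_{B(z,R)}U\|_2^2\,dz .
\]
For $z\in S_R$ the ball $B(z,2R)$ lies in $S_{3R}$. Apply Proposition \ref{prop_ball}, average over $N$, and interchange the sum over $y$ with the integral. By \eqref{scales}, $n^{d-1}R^{-d}=\tau^{-1}$ and $J\le c\tau^{-1}\log\tau$. Lemma \ref{lem_av} now gives \eqref{local}.
\end{proof}

\section{The density of states}\label{s4}

\subsection{Eigenvalues in a cube}

We keep the notation \eqref{scales} and put $I_\tau=[E-\eps_\tau,E+\eps_\tau]$.

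\begin{proposition}\label{prop_cube}
Let $\|V-E\|_\infty\le M$, and let $Q$ be a cube of side $L>6R$. Then
\begin{align*}
\tr\chi_{I_\tau}(H_Q)\le{}&C\,\frac{\log\tau}\tau\bigl(L^d+\#(Y\cap Q)\bigr)+C\sum_{y\in Y\cap Q}m_\tau(y)\\
&+CRL^{d-1}+C\,\#\{y\in Y\cap Q:\dist(y,\partial Q)\le6R\},
\end{align*}
where $C$ depends only on $M$.
\end{proposition}

\begin{proof}
Let $U=\chi_{I_\tau}(H_Q)$ and $S=\{x\in Q:\dist(x,\partial Q)>3R\}$. Then $\tr U=\|\chi_SU\|_2^2+\|\chi_{Q\setminus S}U\|_2^2$. Theorem \ref{th_local} bounds the first summand by the first line of the estimate.

Let $\widetilde Q$ be the concentric cube of side $3L$. Extend $Y\cap Q$, the strengths and $V$ to $\widetilde Q$ by reflection in the faces of $Q$. Extend functions oddly in the Dirichlet case and evenly in the Neumann case. Sine and cosine expansions show that this extension commutes with $\Delta$ on the domain of the corresponding Laplacian. Hence it maps $\dom H_Q$ into the space $\cD(\widetilde Q)$ of the reflected configuration and commutes with $\ell$. So the extension of $U$, multiplied by $3^{-d/2}$, is admissible in $\widetilde Q$. Apply Theorem \ref{th_local} to it and to the set $Q\setminus S$, using only $m_\tau\le1$. This gives the second line.
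\end{proof}

If $d_*\ge\delta>0$, then a ball of radius $r\ge\delta$ contains at most $c(r/\delta)^d$ centres. Summing over dyadic shells in \eqref{crowd}, we find
\begin{equation}\label{sep}
m_\tau(y)\le C_\delta\,\tau^{-d/2}\sqrt{\log\tau}\le C_\delta\,\frac{\log\tau}\tau .
\end{equation}

\begin{corollary}\label{cor_sep}
Let $d_*\ge\delta>0$, $\|V-E\|_\infty\le M$ and $0<\kappa<1/(d+1)$. Then for $0<\eps\le1/2$
\[
\limsup_{L\to\infty}\ \sup_{Q}\ L^{-d}\tr\chi_{[E-\eps,E+\eps]}(H_Q)\le\frac{C}{(\log\frac1\eps)^{\kappa}} .
\]
The supremum is over all cubes of side $L$, and $C$ depends only on $\delta$, $M$ and $\kappa$.
\end{corollary}

\begin{proof}
Let $\eps<\eps_2$, and let $\tau$ be the largest integer with $\eps<\eps_\tau$. Then $\log\frac1\eps\le\log\frac1{\eps_{\tau+1}}\le c\tau^{d+1}\log\tau$, so that
\begin{equation}\label{choice}
\frac{\log\tau}{\tau}\le C_\kappa\Bigl(\log\frac1\eps\Bigr)^{-\kappa}.
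\end{equation}
Now use Proposition \ref{prop_cube} and \eqref{sep}. For $\eps\ge\eps_2$, cover the interval by a bounded number of shorter ones.
\end{proof}

\subsection{Stationary configurations}

Let $(Y,\alpha,V)$ be random. We call it \emph{stationary} if its law is invariant under translations by $\Z^d$. This includes all $\R^d$-stationary models. Put $Q_0=[0,1)^d$ and assume that
\begin{equation}\label{stat}
\rho:=\E\,\#(Y\cap Q_0)<\infty,\qquad\|V\|_\infty\le M_0\quad\text{almost surely},
\end{equation}
where $M_0$ is nonrandom. Define the measures
\[
\eta_L(I)=L^{-d}\,\E\tr\chi_I\bigl(H_{(0,L)^d}\bigr),\qquad L\in\N .
\]
By the rank bound of Section \ref{s2}, $\eta_L((-\infty,E])$ is bounded in $L$ for every $E$. A \emph{density of states measure} is any vague limit point $\eta$ of $\eta_L$ as $L\to\infty$. The corresponding IDS is $E\mapsto\eta((-\infty,E])$. Our estimates hold for all limit points, so we need not know that the limit exists. For the Poisson model it does \cite{KMN2}.

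\begin{theorem}\label{th_ids}
Let $(Y,\alpha,V)$ be stationary and satisfy \eqref{stat}, and let $\eta$ be a density of states measure. Then:

$(i)$ The measure $\eta$ has no atoms, that is, the IDS is continuous.

$(ii)$ Assume in addition that for some $A<\infty$ and all $r>0$
\begin{equation}\label{pairs}
\E\,\#\{(y,y')\in Y\times Y:\ y\in Q_0,\ 0<|y-y'|\le r\}\le Ar^d .
\end{equation}
Then for $0<\kappa<1/(d+1)$, $|E|\le E_0$ and $0<\eps\le1/2$,
\[
\eta([E-\eps,E+\eps])\le C\Bigl(\log\frac1\eps\Bigr)^{-\kappa},
\]
where $C$ depends only on $\rho$, $A$, $M_0$, $E_0$ and $\kappa$.

$(iii)$ Let $H$ be a realization in $\R^d$ depending measurably and $\Z^d$-covariantly on $(Y,\alpha,V)$. Then $(i)$ and $(ii)$ also hold for the measure $I\mapsto\E\|\chi_{Q_0}\chi_I(H)\|_2^2$. In particular, any given $E\in\R$ is almost surely not an eigenvalue of $H$.
\end{theorem}

\begin{proof}
Put $\Theta(\tau)=\E\sum_{y\in Y\cap Q_0}m_\tau(y)$. Take expectations in Proposition \ref{prop_cube}. By stationarity, the second line there contributes $O(L^{d-1})$ for fixed $\tau$. The mass of an open set is lower semicontinuous under vague convergence, so
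\begin{equation}\label{master}
\eta\bigl((E-\eps_\tau,E+\eps_\tau)\bigr)\le\limsup_{L\to\infty}\eta_L(I_\tau)\le C\Bigl((1+\rho)\frac{\log\tau}\tau+\Theta(\tau)\Bigr).
\end{equation}
Here $C$ depends only on an upper bound for $M_0+|E|$.

$(i)$ It suffices to show that $\Theta(\tau)\to0$. Let
\[
X=\sum_{\substack{y,y'\in Y\cap B(0,4)\\ y\ne y'}}|y-y'|^{-d},\qquad Z_\tau=\sum_{y'\in Y,\ 4\le|y'|\le5R}|y'|^{-d}.
\]
The variable $X$ is almost surely finite, and $\E Z_\tau\le c\rho\log\tau$. Hence $\tau^{-d}(X+2^dZ_\tau)\to0$ in probability. If $y\in Q_0$ and $|y'|\ge4$, then $|y-y'|\ge|y'|/2$. Therefore
\[
\sum_{y\in Y\cap Q_0}m_\tau(y)\le\#(Y\cap Q_0)\,\min\bigl\{1,\tau^{-d}(X+2^dZ_\tau)\bigr\}^{1/2}.
\]
Dominated convergence gives $\Theta(\tau)\to0$.

$(ii)$ By \eqref{pairs}, the centres with a neighbour within distance $1/\tau$ contribute at most $A\tau^{-d}$ to $\Theta(\tau)$. Dyadic summation gives
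\[
\E\sum_{y\in Y\cap Q_0}\ \sum_{y'\in Y,\ 1/\tau<|y-y'|\le4R}(\tau|y-y'|)^{-d}\le cA\tau^{-d}\log\tau .
\]
By the Cauchy--Schwarz inequality,
\[
\Theta(\tau)\le A\tau^{-d}+c(\rho A\tau^{-d}\log\tau)^{1/2}\le C\,\frac{\log\tau}\tau .
\]
Choose $\tau$ as in the proof of Corollary \ref{cor_sep}, and combine \eqref{master} with \eqref{choice}.

$(iii)$ By covariance, $\E\|\chi_{Q_0}\chi_{I_\tau}(H)\|_2^2=L^{-d}\,\E\|\chi_S\chi_{I_\tau}(H)\|_2^2$ with $S=[0,L)^d$. Apply Theorem \ref{th_local} and let $L\to\infty$. This quantity is then bounded by the right-hand side of \eqref{master}, and the preceding arguments apply. In particular, almost surely $\chi_{Q_0+j}\,\chi_{\{E\}}(H)=0$ for all $j\in\Z^d$.
\end{proof}

A Poisson process of intensity $\rho$ satisfies \eqref{pairs} with $A=\rho^2|B(0,1)|$. Condition \eqref{pairs} also holds whenever $d_*$ has a nonrandom positive lower bound. This gives the following result.

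\begin{corollary}
Let $(Y,\alpha,V)$ be stationary with uniformly bounded $V$, and let $Y$ be a Poisson configuration or a subset of $\Z^d$. Then, whatever the distribution of the strengths, the IDS is locally log-H\"older continuous with every exponent less than $1/(d+1)$.
\end{corollary}

\subsection{Sharpness}

Let $G_s$, $s>0$, be the kernel of $(-\Delta+s^2)^{-1}$ in $\R^d$, and put $b_s=\lim_{x\to0}(G_s(x)-G(x))$. In both examples $V=0$. We use the following consequence of the spectral theorem. If $\dom H_Q$ contains $m$ nonzero functions with disjoint supports, each satisfying $\|(H_Q+1)u\|\le\eps\|u\|$, then $H_Q$ has at least $m$ eigenvalues in $[-1-\eps,-1+\eps]$.

\begin{example}\label{ex_pairs}
Let $\omega$ be any positive function with $\omega(\eps)\to0$ as $\eps\to0$. We construct an ergodic configuration with $\rho=2$ such that
\begin{equation}\label{nomod}
\limsup_{\eps\to0}\frac{\eta([-1-\eps,-1+\eps])}{\omega(\eps)}=\infty .
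\end{equation}
Fix a unit vector $e$, and let $0<\delta<1/8$. The function
\[
u_\delta(x)=G_1(x-\delta e)-G_1(x+\delta e)
\]
satisfies \eqref{bc} at both points $\pm\delta e$ with strength $b_1-G_1(2\delta e)$. Let $\psi\in C_0^\infty(B(0,1/2))$ equal $1$ on $B(0,1/4)$. Then $\|(\ell+1)(\psi u_\delta)\|=O(\delta)$. On the other hand, $\|\psi u_\delta\|/\delta\to\infty$ by Fatou's lemma, because $e\cdot\nabla G_1$ is not square integrable near the origin. Hence
\[
t(\delta):=\frac{\|(\ell+1)(\psi u_\delta)\|}{\|\psi u_\delta\|}\to0,\qquad\delta\to0 .
\]
Choose $\delta_j\to0$, $j\ge1$, so that $t_j=t(\delta_j)$ satisfies $\omega(t_j)\le4^{-j}$. Place such a pair at the centre of each cube $Q_0+i$, $i\in\Z^d$, choosing $\delta=\delta_j$ with probability $2^{-j}$, independently in different cubes. Then $\eta_L([-1-t_j,-1+t_j])\ge2^{-j}$ for all $L$. These intervals are compact, so the same bound holds for $\eta$. This gives \eqref{nomod}.
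\end{example}

\begin{example}\label{ex_dilute}
Let $Y=l\Z^d$ with $l\ge1$, and let $\alpha_y=b_1$. Cutting off $G_1(\cdot-y)$ between the radii $l/4$ and $l/2$ gives functions as above with $\eps=ce^{-l/5}$. Thus $[-1-\eps,-1+\eps]$ carries at least $l^{-d}$ states per unit volume in the limit $L\to\infty$, while $d_*\ge1$. Consequently Corollary \ref{cor_sep} fails for $\kappa>d$, and no H\"older estimate holds in its setting. We do not know the optimal exponent.
\end{example}

\section{Periodic point interactions}\label{s5}

Let $Y$, $\alpha$ and $V$ be periodic with respect to a lattice $\Lambda\subset\R^d$ of rank $d$, with a fundamental parallelepiped $\mathcal C$. Then $d_*>0$. Let $H_0$ be the realization in $\R^d$ with zero potential, and let $H=H_0+V$. For large $s$, Krein's formula \cite[Chapters III.1 and III.4]{AGHH} states that $(H_0+s^2)^{-1}$ has the kernel
\begin{equation}\label{krein}
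G_s(x-\xi)+\sum_{y,y'\in Y}G_s(x-y)\,(\Gamma_s^{-1})_{yy'}\,G_s(y'-\xi).
\end{equation}
Here $\Gamma_s$ is the operator in $l_2(Y)$ with diagonal entries $\alpha_y-b_s$ and off-diagonal entries $-G_s(y-y')$.

\begin{theorem}\label{th_per}
The operator $H$ has purely absolutely continuous spectrum.
\end{theorem}

\begin{proof}
\textbf{1. Absence of eigenvalues.} For $E\in\R$ the projection $U=\chi_{\{E\}}(H)$ is admissible for every $\tau$ and commutes with translations by $\Lambda$. Apply Theorem \ref{th_local} to $S=L\mathcal C$, $L\in\N$, divide by $L^d$, and let $L\to\infty$. By \eqref{sep},
\[
\|\chi_{\mathcal C}U\|_2^2\le C\,\frac{\log\tau}\tau
\]
with $C$ independent of $\tau$. Hence $\chi_{\mathcal C}U=0$, and $U=0$ by periodicity.

\textbf{2. Analytic fibres.} As $s\to\infty$ we have $b_s\to-\infty$ and
\[
\sup_{y\in Y}\sum_{y'\ne y}G_s(y-y')e^{|y-y'|}\to0 .
\]
So for large $s$ the operator $\Gamma_s$ is positive, and the Neumann series gives $|(\Gamma_s^{-1})_{yy'}|\le Ce^{-|y-y'|}$. By \eqref{krein}, $H_0$ is bounded below. Moreover, for $A_0=(H_0+s^2)^{-1}$ the norms $\|\chi_{\mathcal C}A_0\chi_{\mathcal C+\lambda}\|_2$ are finite and decay exponentially in $\lambda\in\Lambda$.

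The Fourier transform on $\Lambda$ therefore turns $A_0$ into a direct integral of compact self-adjoint operators $A_0(p)$ in $L^2(\mathcal C)$, real analytic in the quasi-momentum $p$. Take $s$ so large that $\|A_0\|\,\|V\|_\infty<1$. Then the fibres
\[
A(p)=(I+A_0(p)V)^{-1}A_0(p)
\]
of $A=(H+s^2)^{-1}$ have the same properties.

\textbf{3. Absence of singular spectrum.} This last step is standard (cf.\ \cite{Th,FS}). Near a point $(p_0,\mu_0)$ with $\mu_0\ne0$, the eigenvalues of $A(p)$ are the roots of a monic polynomial with analytic coefficients. Outside the zero set of a nontrivial analytic function of $p$, the number of distinct roots is constant and the roots are locally analytic. Hence, for $p$ outside a null set, all nonzero eigenvalues of $A(p)$ are given by countably many real analytic eigenvalue branches $\mu_j(p)$, each defined on a ball.

By Step 1 the operator $A$ has no eigenvalues, so no $\mu_j$ is constant. Thus $\nabla\mu_j\ne0$ almost everywhere, and $\mu_j^{-1}(Z)$ is a null set for every Borel null set $Z\subset\R$. It follows that $\chi_{Z\setminus\{0\}}(A(p))=0$ for almost every $p$. Since $\ker A=\{0\}$, we get $\chi_Z(A)=0$. So $A$, and with it $H$, is absolutely continuous.
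\end{proof}

\end{document}
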